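\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\begin{document}
\title{Self-Consistent Transitions Between Quantum and Classical Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear Schr\"odinger equation in which a time-dependent coupling switches off the quantum potential is analysed with that potential computed from the evolving state. It is proved that a slow transition carries (i) the ground state of a general confining potential of power growth, in any dimension, to rest at the global minima, and (ii) the lowest vortex states of the 2D harmonic oscillator and the circular states of the hydrogen-like atom to Bohr's circular orbits. The estimates are uniform in time and hold for every solution in a class of generalized solutions for which global existence is established. In case (ii) the error is at most a power of the switching rate. In the double-slit set up the trajectories have asymptotic velocities but never cross.
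\end{abstract}

\section{Introduction}
A single wave equation for quantum and classical particles was proposed by Ghose in 2002 \cite{ghose}. It builds on Rosen's observation that the Schr\"odinger equation becomes classical when the quantum potential $Q$ is subtracted from it \cite{rosen}. Only a fraction $\lambda$ of $Q$ is subtracted, and $\lambda$ measures the coupling to the environment. Ghose and von Bloh \cite{gvb} let $\lambda$ rise from 0 to 1 in time and displayed the transition numerically for the double slit, the 2D oscillator and the hydrogen atom. They integrated Newton's equation with the $Q$ of the \emph{linear} theory, multiplied by $1-\lambda(t)$. Once $\lambda\neq0$, however, the density departs from its linear evolution and $Q$ changes with it. Their computations therefore leave open what the nonlinear equation itself does.

Later work has mainly concerned constant $\lambda$. The equation is then equivalent to a linear one with Planck constant $\hbar\sqrt{1-\lambda}$ \cite{rich}, which is the basis of the theory of scaled trajectories \cite{scaled}. The endpoint $\lambda=1$ was examined in \cite{cse}, and a recent account of the programme is \cite{ghose26}. These results compare different systems, one for each $\lambda$. When a single system is followed through the transition, the reduction to a linear equation fails, and we know of no earlier theorem on the outcome.

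This paper has two aims: (i) to give the self-consistent problem a formulation that can be solved for all times, and (ii) to determine the outcome of a slow transition, for general potentials and for the bound states considered in \cite{gvb}. For hydrogen the answer is simple. The state with $l=m=n-1\geq1$ follows the energy
\[
-\frac{1}{2\big(m+\sqrt{1-\lambda(t)}\,\big)^2},
\]
which runs from Schr\"odinger's level $m+1$ to Bohr's level $m$, and its trajectories end near the $m$-th Bohr orbit. No limit of large quantum numbers is taken, in contrast with the derivation of Kepler motion in \cite{dnt}.

Slow passage to a global minimum is familiar for \emph{linear} Schr\"odinger dynamics with a decreasing kinetic term \cite{leng}, and nonlinear adiabatic theorems are known for equations of Gross--Pitaevskii type \cite{nlad}. They do not cover the present nonlinearity, which is of the same order as the kinetic term and singular at nodes. The gap also closes in the classical limit. We use instead the relative energy method for quantum fluids \cite{glt,bgl}, with a corrector built from a flow that transports the instantaneous ground states. Such flows also occur in shortcuts to adiabaticity \cite{patra}.

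\section{Dynamics of a System in Transition}
With $\hbar$ and the mass equal to one, the equation of \cite{gvb} is
\begin{equation}\label{nls}
i\partial_t\psi=\big(-\tfrac12\nabla^2+V-\lambda(t)Q\big)\psi,\qquad \psi=Re^{iS},\qquad Q=-\frac{\nabla^2R}{2R}.
\end{equation}
Put $P=1-\lambda$, $\rho=R^2$ and $r=|x|$. We consider two settings.
\begin{itemize}
\item[(A)] $V$ is smooth and bounded below on $\mathbb R^d$. Put $u=\nabla S$ and $W=V$.
\item[(B)] Either $d=2$ and $V=r^2/2$, or $d=3$ and $V=-1/r$. The phase is $S=m\varphi+S_1$ with an integer $m\ge1$, and $R,S_1$ do not depend on the azimuth $\varphi$. Put $u=\nabla S_1$ and $W=V+m^2/2s^2$, where $s$ is the distance from the axis ($s=r$ if $d=2$). The full velocity is $u+me_\varphi/s$.
\end{itemize}
In both, $W$ is bounded below and eqn.~(\ref{nls}) gives
\begin{equation}\label{mad}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \partial_tu+(u\cdot\nabla)u=-\nabla(W+PQ).
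\end{equation}
With $\|\cdot\|$ the $L^2$ norm, the energy of a smooth solution and its rate of change are
\begin{equation}\label{energy}
\E=\tfrac12\|Ru\|^2+\tfrac P2\|\nabla R\|^2+\int W\rho,\qquad \dot\E=\tfrac12\dot P\,\|\nabla R\|^2 .
\end{equation}
In (B) the energy also controls $\|R/s\|$.

Write $P=\epsilon^2=e^{-2\tau}$ and $\gamma=\dot\tau$. The rescaled function $Re^{iS/\epsilon}$ obeys the Schr\"odinger equation with Planck constant $\epsilon$ and an additional potential $-\gamma S$. This term is the obstruction to the method of \cite{rich}.

We say that the coupling has \emph{rate} $b\in(0,1]$ if $P\in C^2$, $P(0)=1$, and
\begin{equation}\label{rate}
\gamma>0,\qquad\dot\gamma\ge0,\qquad\gamma\le b(1+\tau).
\end{equation}
Then $P\to0$ as $t\to\infty$. Both couplings of \cite{gvb} qualify, for every midpoint $t_0\ge0$, once divided by their values at $t=0$. For the logistic function $1/(1+e^{b(t-t_0)})$ one has $\gamma=\frac b2(1+e^{-b(t-t_0)})^{-1}$. The complementary gaussian distribution function of $z=(t-t_0)/\sigma$ has rate $1/\sigma$. Indeed $2\sigma\gamma$ is the normal hazard rate, which increases and is at most $1+z_+$, while $z_+^2\le4\tau$.

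When $-\frac P2\nabla^2+W$ has a ground state, we denote it by $R_\tau>0$ and its energy by $e_\tau$. In (B), with $\nu=m/\epsilon$,
\begin{equation}\label{gs}
R_\tau\propto s^\nu e^{-r^j/2a},\qquad
\begin{cases}
j=2,\quad a=\epsilon,\quad e_\tau=m+\epsilon&\text{(oscillator)},\\
j=1,\quad a=\frac12\epsilon(m+\epsilon),\quad e_\tau=-\frac12(m+\epsilon)^{-2}&\text{(hydrogen)}.
\end{cases}
\end{equation}
For $m=1$, $R_0e^{i\varphi}$ is the state plotted in \cite{gvb} in each case.

\section{Weak Formalism Using Currents}
Nodes may form during the evolution, so a weak formulation is needed. A \emph{test field} $Z$ is a smooth vector field of compact support. In (B) it must also be axisymmetric, have no azimuthal component, and vanish near the origin. For $\kappa\ge0$ we write $\nabla Z\ge-\kappa$ if the symmetric part of $\nabla Z$ is everywhere at least $-\kappa\mathbf 1$. With $J=\rho u$ and $\Lambda=Ru$, eqn.~(\ref{mad}) says that $\frac{d}{dt}\int J\cdot Z$ equals
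\begin{equation}\label{F}
F(Z)=\int(\Lambda\otimes\Lambda+P\,\nabla R\otimes\nabla R):\nabla Z-\int\rho\big(\tfrac P4\nabla^2\nabla\cdot Z+Z\cdot\nabla W\big).
\end{equation}

A \emph{solution} consists of a probability density $\rho$, continuous in time in $L^1$, a weakly continuous current $J$, and a function $E\ge\E$ with $E(0)=\E(0)$. In (B), $\rho$ and $J$ are axisymmetric and $J$ has no azimuthal component. The continuity equation must hold in the sense of distributions and, for $t_1\le t_2$ and all test fields with $\nabla Z\ge-\kappa$,
\begin{align}
E(t_2)-E(t_1)&\le\tfrac12\int_{t_1}^{t_2}\dot P\,\|\nabla R\|^2dt,\label{E}\\
\Big[\int J\cdot Z\Big]_{t_1}^{t_2}&\ge\int_{t_1}^{t_2}\big(F(Z)-2\kappa(E-\E)\big)dt.\label{M}
\end{align}
This is the energy-variational notion of solution \cite{els}, adapted to variable $P$ and to vortices; see also \cite{bgl}. The difference $E-\E$ allows for energy in unresolved oscillations. If it vanishes, (\ref{M}) applied to $\pm Z$ is the exact momentum balance. Every solution of (\ref{nls}) regular enough for (\ref{energy}) and (\ref{F}) is thus included. By Riemann sums, (\ref{M}) extends to test fields that are $C^1$ in time, with $\int J\cdot\partial_tZ$ added to $F(Z)$.

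The continuity equation has two consequences. First, $M^2=\int(1+r^2)\rho$ obeys $|\dot M|\le\|\Lambda\|$. Second, since the kinetic energy is bounded, the superposition principle \cite[Thm.~8.2.1]{ags} gives a probability measure on integral curves of the full velocity field whose distribution at each time is $\rho$. These curves are the Bohmian trajectories.

\begin{theorem}\label{ex}
Let $P$ be positive, nonincreasing and $C^1$. In (A) and (B), all initial data with finite $\E$ and $M$ have a solution for all $t\ge0$.
\end{theorem}

\begin{proof}
Choose test fields $Z_1,Z_2,\dots$ so that every test field is a $C^3$ limit of linear combinations of them with supports in one compact set, which in (B) omits the origin. Put $u=\sum_{i\le n}c_i(t)Z_i$, let $\rho$ be the image of $\rho(0)$ under the flow $\Phi$ of $u$, and impose
\begin{equation}\label{gal}
\frac{d}{dt}\Big(\int\rho\,u\cdot Z_i+\delta_nc_i\Big)=F(Z_i),\qquad i\le n.
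\end{equation}
Take $c(0)$ so that $u(0)$ tends to the given velocity in $L^2(\rho(0))$, and $\delta_n>0$ so that $\delta_n(1+|c(0)|^2)\to0$. One has $R\circ\Phi=R(0)(\det\nabla\Phi)^{-1/2}$, and the matrix multiplying $\dot c$ is at least $\delta_n$. So this is a locally Lipschitz ordinary differential equation for $(\Phi,c)\in C^2\times\mathbb R^n$. Multiplying (\ref{gal}) by $c_i$ and summing shows that $E_n=\E_n+\frac12\delta_n|c|^2$ satisfies (\ref{E}) with equality. Hence the solution is global and $\delta_nc\to0$ uniformly.

On bounded time intervals $R_n$ is bounded in $H^1$, $\Lambda_n$ is bounded in $L^2$, and $M_n$ is bounded. By the continuity equation and (\ref{gal}), a subsequence has $\rho_n\to\rho$ in $L^1$ and $J_n\rightharpoonup J$, locally uniformly in time. By Helly's theorem we may assume $E_n\to E$ pointwise. Lower semicontinuity and Fatou's lemma give $\E\le E$ and (\ref{E}). Next,
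\[
F(Z)+2\kappa\E=\int(\Lambda\otimes\Lambda+P\,\nabla R\otimes\nabla R):(\nabla Z+\kappa\mathbf 1)+\int\rho\big(2\kappa W-Z\cdot\nabla W-\tfrac P4\nabla^2\nabla\cdot Z\big).
\]
The quadratic form is nonnegative. The last bracket is bounded below, because in (B) its centrifugal part is $m^2s^{-2}(\kappa+Z_s/s)$, and $Z_s/s$ is the azimuthal diagonal entry of $\nabla Z$. The whole expression is therefore lower semicontinuous. Since $F\ge(F+2\kappa\E_n)-2\kappa E_n$ for the approximations, (\ref{M}) follows for combinations of the $Z_i$, and then for all test fields by density.
\end{proof}

\section{Slow Transitions}
The distance of a solution from the instantaneous ground state is measured by
\[
D(t)=E(t)-e_{\tau(t)}\ \ge\ 0 .
\]
Initially $R=R_0$ and $u=0$, so that $D(0)=0$. The following statements hold for every solution with these data and every coupling of rate $b$.

\begin{theorem}\label{gen}
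In (A), suppose that $x\cdot\nabla V\ge cr^k$ and $|\nabla V|\le Cr^{k-1}$ for large $r$, with $c,k>0$. Then $\sup_{t\ge0}D(t)\to0$ as $b\to0$, uniformly over couplings and solutions. In particular
\[
\limsup_{t\to\infty}\int\rho\,\big(\tfrac12|u|^2+V-\min V\big)\longrightarrow0\qquad\text{as }b\to0 .
\]
\end{theorem}

This covers every polynomial with positive definite leading part, convex or not. The particles end in the deepest wells even if the quantum ground state is concentrated elsewhere.

\begin{theorem}\label{bohr}
In (B) there are constants $C,K,\alpha>0$, depending only on $m$, such that
\[
D(t)\le Cb^2P(t)^{-K}\qquad\text{and}\qquad D(t)\le Cb^\alpha\qquad\text{for all }t\ge0 .
\]
Once $P(t)\le b^{2\alpha}$,
\begin{equation}\label{final}
\int\rho\,\big(\tfrac12|u|^2+W-\min W\big)\le Cb^\alpha .
\end{equation}
\end{theorem}

\subsection{The basic inequality}
A prime denotes $d/d\tau$, except on cut-off functions and in Section 5.1. Define
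\[
A=\nabla\log R_\tau,\quad h=-\partial_\tau\log R_\tau,\quad \Xi=\nabla R-AR,\quad \LL=-\tfrac P2(\nabla^2+2A\cdot\nabla),
\]
and $g=2(W-e_\tau)-e_\tau'$. The eigenvalue equation and its $\tau$-derivative read
\begin{equation}\label{ric}
\tfrac P2(\nabla\cdot A+|A|^2)=W-e_\tau,\qquad \LL h=g .
\end{equation}
Since $R\,\Xi=\frac12\nabla\rho-A\rho$, integration by parts gives
\begin{equation}\label{ibp}
\E-e_\tau=\tfrac12\|\Lambda\|^2+\tfrac P2\|\Xi\|^2,\qquad P\int R\,\Xi\cdot\nabla f=\int\rho\,\LL f .
\end{equation}
We use the second identity for compactly supported $f$ in (A) and for $f=h$ in (B). The first identity, (\ref{E}) and $\dot P=-2\gamma P$ give
\begin{equation}\label{D1}
D(t_2)-D(t_1)\le\int_{t_1}^{t_2}\gamma\Big(-P\|\Xi\|^2+\int\rho g\Big)dt .
\end{equation}

The idea is to convert $\int\rho g$ into a time derivative. For a vector field $Z$ put $h_Z=\frac12\nabla\cdot Z+A\cdot Z$. Then $h_Z=h$ exactly when $Z$ transports the ground states, that is, when $\partial_\tau R_\tau^2+\nabla\cdot(R_\tau^2Z)=0$. For test fields,
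\begin{equation}\label{key}
F(Z)=\int(\Lambda\otimes\Lambda+P\,\Xi\otimes\Xi):\nabla Z+P\int R\,\Xi\cdot\nabla h_Z .
\end{equation}
To check this, write the third-derivative term of (\ref{F}) as $\frac P4\int\nabla\rho\cdot\nabla\nabla\cdot Z$, insert $\nabla R=\Xi+AR$, and take $\nabla W$ from (\ref{ric}). With $Y=(A\cdot\nabla)Z-(Z\cdot\nabla)A$, the two integrands differ by
\[
P\big(R\,\Xi\cdot Y+\rho A\cdot Y+\tfrac12\rho\nabla\cdot Y\big)=\tfrac P2\nabla\cdot(\rho Y).
\]

These integrations by parts are legitimate. In (A) this follows from $|A|^2+|\nabla\cdot A|\le C(1+r^k)$, proved below. In (B) every discarded term is $\nabla\cdot(\rho Y)$ for some $Y$ with $|Y|^2+|\nabla\cdot Y|\le C(s^{-2}+1+r^2)$, while $\nabla R$, $R/s$ and $rR$ lie in $L^2$. A cut-off at distance $\delta$ from the axis then leaves an error of order $\int_{s<2\delta}\rho/s^2\to0$.

Now let $Z_\tau$ be a $C^1$ family of test fields with $\nabla Z_\tau\ge-\kappa$, and put $\Gamma=\int J\cdot Z_\tau$. By (\ref{ibp}) the first integral in (\ref{key}) is at least $-2\kappa(\E-e_\tau)$. Applying (\ref{M}) to $\gamma Z_\tau$ and combining with (\ref{D1}), one obtains
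\begin{equation}\label{master}
D(t_2)\le D(t_1)+[\gamma\Gamma]_{t_1}^{t_2}-\int_{t_1}^{t_2}\Big(\dot\gamma\,\Gamma+\gamma^2\!\int J\cdot\partial_\tau Z\Big)dt+\int_{t_1}^{t_2}\gamma\,(2\kappa D+\NN)\,dt,
\end{equation}
where the residual is $\NN=\int\rho g-P\int R\,\Xi\cdot\nabla h_Z$.

\subsection{Confining potentials}
We prove Theorem \ref{gen}. Fix $T$ and let $\tau\le T$; constants may depend on $T$. Put $p=1+k/2$, and note that $V$ is comparable to $r^k$ for large $r$. By standard spectral and perturbation theory \cite{kato}, $e_\tau$ is simple with a uniform gap, $R_\tau$ is analytic in $\tau$ in the form domain, and $R_\tau$ decays faster than any power of $r$.

\emph{The tail of the ground state.} Harnack's inequality and Schauder estimates on balls of radius $r^{-k/2}$ give $|A|\le Cr^{k/2}$ and $|\nabla A|\le Cr^k$ for large $r$. Commuting $x\cdot\nabla$ with the Hamiltonian shows that $w=-x\cdot A$ satisfies
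\[
\LL w=2(V-e_\tau)+x\cdot\nabla V\ge cr^k ,
\]
whereas $|\LL r^p|+|\LL h|\le Cr^k$. Outside a large ball $V>e_\tau$, so $\LL$ obeys the maximum principle for functions $f$ with $R_\tau f$ in the form domain (test with the negative part of $R_\tau f$). Apply it to $w-c_1r^p+C_1$ and to $C_2(w+C_3)\pm h$. This gives $w\ge cr^p$ and $|h|\le Cr^p$ for large $r$. Schauder estimates for $\partial_\tau R_\tau$ on the same balls, and integration of $w$ along rays, then yield
\begin{equation}\label{tail}
|\nabla^ih|\le Cr^{p+ik/2}\quad(i\le2),\qquad \frac{R_\tau(\sigma x)^2}{R_\tau(x)^2}\le e^{-c(\sigma^p-1)r^p}\quad(\sigma\ge1).
\end{equation}

\emph{The transport field.} For large $r$ the field
\[
Z(x)=-2x\int_1^\infty\sigma^{d-1}h(\sigma x)\,\frac{R_\tau(\sigma x)^2}{R_\tau(x)^2}\,d\sigma
\]
solves $h_Z=h$, and (\ref{tail}) gives $|\nabla^iZ|\le Cr^{1+ik/2}$ for $i\le2$. Cut it off inside a fixed ball. The resulting error in $\partial_\tau R_\tau^2+\nabla\cdot(R_\tau^2Z)$ is a $C^2$ function with compact support and zero integral. By successive integration in the coordinates it is the divergence of a compactly supported $C^2$ field, which we subtract from $R_\tau^2Z$. Now $h_Z=h$ everywhere, and $Z$ is continuous in $\tau$ in $C^2_{\rm loc}$.

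Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For large $L$ use $Z^L=\chi(r/L)Z$ in (\ref{master}). Then $\kappa\le CL^p$ and $h_{Z^L}=\chi h+\frac12Z\cdot\nabla\chi$. The function $g-\LL h_{Z^L}$ vanishes for $r<L$, is $O(L^{p+k})$ for $L<r<2L$, and equals $g$ beyond. Hence
\[
|\NN|\le CL^p\int_{r>L}r^k\rho\le CL^p\big(D+e^{-cL^p}\big).
\]
For the last step, split $R$ into a multiple of $R_\tau$ and an orthogonal part $R_\perp$. The gap gives $\int(1+r^k)R_\perp^2\le CD$, and (\ref{tail}) controls the other part. Mollifying $Z^L$ in $x$ and $\tau$ makes it an admissible family and changes $\kappa$ and $\NN$ arbitrarily little.

\emph{Conclusion.} Since $\|\Lambda\|$ is bounded, (\ref{rate}) shows that the terms of (\ref{master}) containing $J$ are at most $C_Lb$. Let $\delta(\tau)$ be the upper limit, as $b\to0$, of the supremum of $D$ over all couplings, all solutions and all times with $\tau(t)\le\tau$. Gronwall's lemma gives, for $\tau+\Delta\le T$,
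\[
\delta(\tau+\Delta)\le\big(\delta(\tau)+C\Delta L^pe^{-cL^p}\big)e^{C\Delta L^p}.
\]
Fix $\Delta<c/C$ and let $L\to\infty$, as in Yudovich's uniqueness argument for ideal fluids. Then $\delta(\tau)=0$ implies $\delta(\tau+\Delta)=0$. Since $\delta(0)=0$, we get $\delta(T)=0$.

After the time $t_T$ at which $\tau=T$, the monotonicity of $E$ gives
\begin{equation}\label{late}
D(t)\le E(t)-\min W\le D(t_T)+e_T-\min W .
\end{equation}
A trial function concentrated near a minimum shows that $e_T\to\min W$ as $T\to\infty$. Letting $b\to0$ and then $T\to\infty$ proves Theorem \ref{gen}. \qed

\subsection{Vortex states}
In Sections 5.2 and 5.3 we construct test fields $Z^N_\tau$, smooth in $\tau$, which for large $N$ have two properties.
\begin{itemize}
\item[(a)] $\nabla Z^N\ge-6$ and $|Z^N|+|\partial_\tau Z^N|\le C(1+r)$, with $C$ independent of $\tau$ and $N$.
\item[(b)] $\nabla h_{Z^N}\to\nabla h$ off the axis as $N\to\infty$, and $|\nabla h_{Z^N}|\le C_T(s^{-1}+1+r)$ for $\tau\le T$.
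\end{itemize}
Theorem \ref{bohr} follows from them. By (\ref{ric}) and (\ref{ibp}), $\NN=P\int R\,\Xi\cdot\nabla(h-h_{Z^N})$. By (b) and dominated convergence its contribution to (\ref{master}) vanishes as $N\to\infty$. By (a), $|\Gamma|+|\int J\cdot\partial_\tau Z^N|\le CM\sqrt D$. Writing $\bar D,\bar M$ for the suprema over $[0,t]$ and using $\dot\gamma\ge0$, one finds
\[
\bar D\le C\gamma\bar M\bar D^{1/2}+\int_0^t\big(C\gamma^2\bar M\bar D^{1/2}+12\gamma\bar D\big)dt .
\]
Put $X=\bar D/\gamma^2$, absorb the first term, and use again that $\gamma$ is nondecreasing. Together with $|\dot M|\le\sqrt{2D}$ this gives
\[
X\le C\bar M^2+C\int(\bar M^2+X)\,d\tau,\qquad \bar M^2\le M(0)^2+C\int(\bar M^2+X)\,d\tau .
\]
Gronwall's lemma yields $X\le Ce^{C\tau}$, and (\ref{rate}) gives $D\le Cb^2P^{-K}$. From (\ref{gs}), $e_\tau-\min W\le\epsilon$ in both cases. Now take $\alpha=2/(2K+1)$ and $e^{-T}=b^\alpha$. The bound just proved gives $D\le Cb^\alpha$ up to $t_T$, and (\ref{late}) gives both this bound and (\ref{final}) afterwards. \qed

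The order $b^2$ at fixed $P$ is optimal. Take the logistic coupling with $t_0=0$, for which $\tau$ reaches 1 within a time $4/b$. Since $e_1$ is simple and isolated, $\rho$ is then close to $R_1^2\ne R_0^2$. The continuity equation forces $\int\|\Lambda\|\,dt\ge c$ over that interval, so $D\ge cb^2$ somewhere in it.

\section{Examples}
\subsection{Double-slit}
Here $d=1$ and $V=0$, and Theorem \ref{ex} applies to the two gaussian packets of \cite{gvb}.

\begin{proposition}
Under the hypotheses of Theorem \ref{ex} with $d=1$ and $V=0$, the trajectories of any solution preserve their order, and $\lim_{t\to\infty}x(t)/t$ exists, almost surely.
\end{proposition}

\begin{proof}
Let $G(t,x)=\int_{-\infty}^x\rho$, and let the subscript $\delta$ denote mollification in $x$. The mean of $|\frac d{dt}G_\delta(t,x(t))|$ is $\int|J\rho_\delta-\rho J_\delta|$, which tends to zero because $\rho,J\in L^2$. So $G$ is constant along almost every trajectory. The trajectories are thus quantiles of $\rho$, as in the linear theory \cite{brandt}, and keep their order.

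Following Graf's propagation estimate \cite{graf}, take a smooth convex $U$ with $U''$ of compact support, and put $v=x/t$ and $f(t)=t\int U(v)\rho$. Then $\dot f=\int(U-vU')\rho+\int U'J$ is bounded. Apply (\ref{M}) to $U'(x/t)\chi(|x|/L)$, for which $\kappa\to0$ as $L\to\infty$. With the continuity equation this gives, for $t\ge1$ in the sense of distributions,
\[
\ddot f\ge\frac1t\int\rho\,(u-v)^2U''(v)-\frac C{t^3}\ge-\frac C{t^3}.
\]
Hence $\dot f$ converges, and so does $f/t$. Every smooth function of compact support is a difference of two such $U$, and $M=O(t)$. The law of $x/t$ therefore converges weakly, and all but countably many of its quantiles converge.
\end{proof}

The crossing straight lines obtained in \cite{gvb} at strong coupling are consequently not limits of self-consistent trajectories, however fast the switching. For constant $\lambda=1$ the persistence of non-crossing was noted in \cite{cse}.

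\subsection{2D Harmonic Oscillator}
We construct the radial transport field for both lines of (\ref{gs}) at once. Under $R_\tau^2$ the variable $y=r^j/a$ has the gamma density $f_\eta=y^{\eta-1}e^{-y}/\Gamma(\eta)$, with $\eta=(2\nu+d)/j\ge2$. Let $E_1$ be the exponential integral, $\omega(y)=e^yE_1(y)$, and
\[
B(\eta,y)=\int_0^1(1-v)^{\eta-1}\omega(yv)\,dv .
\]
Then $yBf_\eta$ is the convolution of $f_\eta$ and $E_1$. Their Laplace transforms are $(1+\xi)^{-\eta}$ and $\xi^{-1}\log(1+\xi)$, so
\[
\partial_\eta f_\eta+\partial_y(yBf_\eta)=0 .
\]
The radial distribution is therefore transported by $\zeta x$, where
\[
\zeta=\frac1j\Big(\frac{a'}a+\eta'B\Big).
\]

One has $0<\omega(y)<\log(1+1/y)$ and $y\,\partial_y\omega=y\omega-1\in(-1,0)$. Also $\omega(yv)\le\log(1+\eta/y)+\log(1+1/\eta v)$. Using $(1-v)^{\eta-1}\le e^{-\eta v/2}$ and $|\log(1-v)|(1-v)^{\eta-1}\le C\eta^{-1}e^{-\eta v/4}$, one gets
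\[
B>0,\qquad|y\,\partial_yB|\le1/\eta,\qquad\eta B+\eta^2|\partial_\eta B|\le C\big(1+\log(1+\eta/y)\big).
\]
From (\ref{gs}), $0<\eta'=\eta''\le\eta$ and $-2\le a'/a\le-1$, while $(a'/a)'$ and $\eta a$ are bounded. Hence, uniformly in $\tau$,
\begin{equation}\label{zeta}
\zeta\ge-2,\qquad|r\,\partial_r\zeta|\le1,\qquad|\zeta|+|\partial_\tau\zeta|\le C\big(1+\log_+(1/r)\big).
\end{equation}
The eigenvalues of $\nabla(\zeta x)$ are $\zeta$ and $\zeta+r\partial_r\zeta$, so $\nabla(\zeta x)\ge-3$. The derivative is unbounded at the origin, but only in the harmless direction.

Put $\chi_N(r)=\chi(|\log r|/N)$, so that $|r\chi_N'|+|r^2\chi_N''|\le C/N$, and take $Z^N=\chi_N\zeta x$. The cut-off adds $\zeta r\chi_N'$ to the radial eigenvalue. This is at least $-C/N$, because $\chi_N'\ge0$ and $\zeta\ge-2$ for $r<1$, and $\zeta$ is bounded for $r>1$. Thus (a) holds. Further,
\[
h_{Z^N}=\chi_Nh_{\zeta x}+\tfrac12\zeta r\chi_N',
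\]
where $h_{\zeta x}$ is a combination of $1$, $\log r$ and $r^j$. Since $|\log r|\le2N$ on the support of $\chi_N$, the gradient is at most $C_T(r^{-1}+1+r)$. For the oscillator $h_{\zeta x}=h$, and (b) holds.

Theorem \ref{bohr} is now proved for the oscillator. The energy falls from $m+1$ to within $Cb^\alpha$ of $m$, and the ensemble gathers on the circle $r=\sqrt m$, which it traverses with unit angular velocity. Translating such a solution by any classical orbit $x_0(t)$ gives another solution of the oscillator equations. Its trajectories end near the classical ellipses formed by adding $x_0(t)$ to this circular motion.

\subsection{The Hydrogen-like Atom}
The polar angle $\theta$ is independent of $r$ under $R_\tau^2$, with density proportional to $\sin^n\theta$, where now $n=2\nu+1$. Let $\ell=\log\sin\theta$ and let $\bar\ell$ be its mean. The beta integral gives
\[
\bar\ell=-\sum_{i\ge0}\frac{(-1)^i}{n+1+i},\qquad\text{so}\qquad|\bar\ell|\le n^{-1},\quad|\partial_n\bar\ell|\le n^{-2}.
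\]
The angular distribution is transported by $n'r\beta e_\theta$, where $0<n'=n''\le n$ and
\[
\beta(\theta)=\frac1{\sin^n\theta}\int_0^\theta\big(\bar\ell-\ell(\vartheta)\big)\sin^n\vartheta\,d\vartheta .
\]
The function $\beta$ is odd about $\pi/2$, so let $\theta<\pi/2$. There $\beta\ge0$, since $\bar\ell-\ell$ decreases and has mean zero. Put $q=\ell(\theta)-\ell(\vartheta)\ge0$ and $I_i=\int_0^\theta q^ie^{-nq}d\vartheta$. As $d\vartheta\le\tan\theta\,|dq|$,
\[
I_i\le i!\,n^{-i-1}\tan\theta,\qquad I_i\le Cn^{-i}\qquad(i\le2).
\]
In these terms
\begin{align*}
\beta&=(\bar\ell-\ell)I_0+I_1,\\
\partial_n\beta&=I_0\,\partial_n\bar\ell-(\bar\ell-\ell)I_1-I_2,\\
\partial_\theta\beta&=(\bar\ell-\ell)(1-nI_0\cot\theta)-nI_1\cot\theta .
\end{align*}
Since $|\ell|\tan\theta$ is bounded, it follows that
\begin{equation}\label{beta}
n|\beta|+n^2|\partial_n\beta|\le C,\qquad-\frac2n\le\partial_\theta\beta\le|\ell|,\qquad|\beta|\le C(1+|\ell|)\sin\theta .
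\end{equation}
The symmetric gradient of $r\beta e_\theta$ is diagonal in spherical coordinates, with entries $0$, $\partial_\theta\beta$ and $\beta\cot\theta\ge0$. Hence $\nabla(n'r\beta e_\theta)\ge-2$.

Now take
\[
Z^N=\chi_N(r)\big(\zeta x+\chi_N(\sin\theta)\,n'r\beta e_\theta\big).
\]
The radial part was estimated in Section 5.2. The angular cut-off adds $n'\chi_N(r)\beta\,\partial_\theta\chi_N(\sin\theta)\ge0$ to the $\theta\theta$ entry, and the radial cut-off of the angular part costs $O(1/N)$. With (\ref{zeta}) and (\ref{beta}) this gives (a). The angular part contributes
\[
\tfrac12n'\chi_N(r)\big[\chi_N(\sin\theta)(\bar\ell-\ell)+\beta\,\partial_\theta\chi_N(\sin\theta)\big]
\]
to $h_{Z^N}$. On the support of $\chi_N(\sin\theta)$ one has $|\ell|\le2N$. By (\ref{beta}) the bracket is then $O(1+|\ell|)$ and its $\theta$-derivative is $O(1/\sin\theta)$. The gradient of this contribution is at most $C_T/s$. Where both cut-offs equal one, $h_{Z^N}=h$. Thus (b) holds, and the proof of Theorem \ref{bohr} is complete.

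It remains to read off the trajectories. The potential $W$ attains its minimum $-1/2m^2$ only on the circle $s=m^2$ in the equatorial plane, and $W-\min W$ is bounded away from zero outside any neighbourhood of it. Fix a duration $t_1$ and a tolerance $\delta$, and let $t$ be any time with $P(t)\le b^{2\alpha}$. By (\ref{final}), the particle is close to that circle at time $t$ except with probability $O(b^\alpha)$. The length of its path in the meridian plane during $[t,t+t_1]$ has mean square at most $Ct_1^2b^\alpha$. Finally, $\dot\varphi=m/s^2$. Hence, except with probability $C_{t_1,\delta}\,b^\alpha$, the trajectory stays within $\delta$ of a uniform rotation with
\[
\text{radius } m^2,\qquad\text{angular velocity } m^{-3}
\]
throughout this interval. This is the $m$-th Bohr orbit. In particular the $2p$ state of \cite{gvb} ends near the first Bohr orbit, and gives up the energy $3/8+O(b^\alpha)$ to the environment.

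\subsection{Remark on the methods}
No numerical computation is used. Existence is proved only for the generalized solutions of Section 3, and neither uniqueness nor smoothness is claimed. The theorems do not need them, since they hold for every such solution, and the defect $E-\E\le D$ is itself small in a slow transition. The exponent $\alpha$ has not been optimized. Bound states with nodal surfaces, rapid switching of bound states, and the shape of the final double-slit pattern are not determined here.

\end{document}
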